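\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\EE}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\db}[1]{[\![#1]\!]}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Conn}{Conn}
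\DeclareMathOperator{\Mod}{Mod}

\title[Arbitrary monodromy on punctured elliptic curves]{Flat connections with arbitrary monodromy on families of punctured elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{History and motivation}

\subsubsection{The nilpotent case}
Let $X=\C/(\Z+\Z\tau)$ be an elliptic curve with origin $e$, and let $F$ be the Kronecker function. With a view to multiple elliptic polylogarithms, Levin and Racinet \cite{LR} classified the nilpotent connections on $X\setminus e$. Each of them can be written
\begin{equation}\label{eq:LR}
d-\ad_tF(\xi,\ad_t)(A)\,d\xi
\end{equation}
on the bundle with multiplier $\exp(-2\pi it)$, for simultaneously nilpotent operators $t$ and $A$. Morphisms are the linear maps commuting with $t$ and $A$. Their main theorem \cite[\S4]{LR} does the same for a family $X\to S$. It identifies relatively nilpotent flat connections with flat bundles on $S$ carrying operators $t,A$ which obey an explicit differential equation in $\tau$.

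\subsubsection{Generalisations}
The same connection was found by Calaque, Enriquez and Etingof \cite{CEE}, for any number of points. Its Hodge theory and algebraic forms were worked out by Hain \cite{Ha}, Luo \cite{Lu}, and Fonseca and Matthes \cite{FM}. For higher genus, see \cite{En,DESZ}. The classification results in this line of work concern nilpotent connections.

\subsubsection{Beyond nilpotency}
Formula \eqref{eq:LR} makes sense for general matrices. For diagonal $t$ it belongs to the theory of isomonodromic deformations on a torus \cite{LO,Ta}; for higher order poles, see \cite{Kr}. To ask which monodromies it produces is an elliptic form of Hilbert's twenty-first problem, with semistable bundles of degree zero in place of the trivial bundle.

Esnault and Viehweg \cite{EV}, extending a theorem of Bolibruch and Kostov, proved that on a given curve every irreducible monodromy occurs. Esnault and Hertling \cite{EH} found reducible ones which do not. One must therefore allow higher order poles. On the projective line, Vyugin and Gontsov \cite{VG} gave a bound for the order which grows with the rank. These results deal with one representation on one curve, and do not provide a functor.

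\subsection{What we do}
We remove the nilpotency assumption from the theorem of Levin and Racinet. One more term is enough, whatever the rank:
\begin{equation}\label{eq:fw}
d-\bigl(\ad_tF(\xi,\ad_t)(A)+\partial_\xi F(\xi,\ad_t)(B)\bigr)\,d\xi .
\end{equation}
Let $X\to S$ be the family given by a holomorphic map $\tau$ from $S$ to the upper half-plane. Our main result, theorem \ref{thm:main}, says that \emph{every} flat connection on $X\setminus e$ comes from a vector bundle on $S$ with operators $t,A,B$ obeying explicit differential equations. The eigenvalues of $t$ are only defined modulo periods, so these operators are given in local charts. The bundle and its charts depend on the connection through an exact and fully faithful functor. As in the nilpotent case, morphisms are thus the horizontal maps commuting with the operators. No fibre has to be excluded. For relatively nilpotent connections we get $B=0$ and the description of \cite{LR}.

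The result differs from the nilpotent one in three ways. The pole is double, tensor products are not preserved, and the functor depends on the uniformisation $\tau$. We show that none of this can be avoided. An arbitrary family has a uniformisation locally, and also on the covering of $S$ which trivialises the homology of the fibres. We should add that our functor depends on generic choices, and we have no closed description of its image.

\subsection{Plan of the article}
Section \ref{sec:fw} is elementary. It identifies \eqref{eq:fw} as the general connection with a double pole on a semistable bundle of degree zero.

Section \ref{sec:lat} contains the main work. We extend every local system across $e$, functorially and with a double pole, to a bundle which is semistable of degree zero for all $\tau$ at once.

In section \ref{sec:univ} we complete \eqref{eq:fw} to a flat connection in the direction of $\tau$. In section \ref{sec:rel} we prove the main theorem and discuss its optimality.

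\subsection{Conventions and notations}
We work in the complex analytic category, and bases are connected manifolds. We write $\HH$ for the upper half-plane, $\Gamma_\tau=\Z+\Z\tau$, and $\EE\to\HH$ for the family of curves $X_\tau=\C/\Gamma_\tau$, with coordinate $\xi$ on $\C$. The unit section is always called $e$. We put $x_+=\max(x,0)$.

We use freely the following facts on an elliptic curve \cite{At}. The Harder--Narasimhan filtration splits, and tensor products of semistable bundles are semistable. A semistable bundle $\cH$ of nonzero degree has $h^0(\cH)=(\deg\cH)_+$. A bundle $\cH$ of degree zero is semistable if and only if $H^0(\cH\otimes L)=0$ for some $L\in\Pic^0$, and this then holds for all but finitely many $L$.

\subsubsection{The Kronecker function}
With $\vartheta$ the odd Jacobi theta function, let
$$F(\xi,\alpha)=\frac{\vartheta'(0)\,\vartheta(\xi+\alpha)}{\vartheta(\xi)\,\vartheta(\alpha)}=\frac1\xi+\sum_{k\ge0}F_k(\alpha)\,\xi^k .$$
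It satisfies \cite{Za}, \cite[\S2.2]{LR}
\begin{equation}\label{eq:F}
\begin{gathered}
F(\xi+1,\alpha)=F(\xi,\alpha),\qquad F(\xi+\tau,\alpha)=e^{-2\pi i\alpha}F(\xi,\alpha),\\
2\pi i\,\partial_\tau F=\partial_\xi\partial_\alpha F .
\end{gathered}
\end{equation}
The function $F-1/\alpha$ is holomorphic at $\alpha=0$, and $F_k(-\alpha)=(-1)^{k+1}F_k(\alpha)$. We have $F_0=\vartheta'/\vartheta$, so that $F_0'+\wp$ depends only on $\tau$. We put $\wp_0(\alpha)=\wp(\alpha)-\alpha^{-2}$.

\section{Connections with a double pole on an elliptic curve}\label{sec:fw}

In this section $\tau$ is fixed, as well as a set $\Pi\subset\C$ of representatives modulo $\Gamma_\tau$ which contains $0$.

\subsection{Bundles with constant multiplier}
Let $\alpha$ be an endomorphism of a vector space $W$. We denote by $\cG(\alpha)$ the bundle on $X_\tau$ whose sections are the $W$-valued functions with
$$f(\xi+1)=f(\xi),\qquad f(\xi+\tau)=e^{-2\pi i\alpha}f(\xi).$$
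It is an iterated extension of line bundles of degree zero. We call $\alpha$ \emph{non-resonant} if it has no eigenvalue in $\Gamma_\tau\setminus\{0\}$. The operators $\alpha F(\xi,\alpha)$ and $\partial_\xi F(\xi,\alpha)$ are then defined by holomorphic functional calculus.

\begin{lemma}\label{lem:sections}
Let $\alpha$ be non-resonant. Every section of $\cG(\alpha)(2e)$ is uniquely of the form $\alpha F(\xi,\alpha)u+\partial_\xi F(\xi,\alpha)w$ with $u,w\in W$. The holomorphic sections are the constants killed by $\alpha$.
\end{lemma}

\begin{proof}
By \eqref{eq:F} these expressions are sections. The polar part is $-w\xi^{-2}+\alpha u\,\xi^{-1}$, and $\alpha F(\xi,\alpha)$ is invertible for general $\xi$. So they form a space of dimension $2\dim W=h^0(\cG(\alpha)(2e))$. If $w=0$ and $\alpha u=0$, the section is the constant $u$.
\end{proof}

\subsection{The normal form}

\begin{prop}\label{prop:fw}
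Formula \eqref{eq:fw} on $\cG(t)$ defines an equivalence between
\begin{itemize}
\item vector spaces with operators $t,A,B$, the eigenvalues of $t$ lying in $\Pi$;
\item semistable bundles of degree zero on $X_\tau$, with a connection having at most a double pole at $e$ and no other pole.
\end{itemize}
\end{prop}

\begin{proof}
By Atiyah's theorem 5 \cite{At}, a semistable bundle of degree zero is a sum of indecomposable nilpotent bundles twisted by line bundles of degree zero. The former have a unipotent Jordan block as multiplier \cite[\S2.1]{LR}, and the latter are the $\cG(\lambda)$ with $\lambda\in\Pi$. So our bundle is some $\cG(t)$ with spectrum in $\Pi$. A connection on it differs from $d$ by $d\xi$ times a section of $\cG(\ad_t)(2e)$, and lemma \ref{lem:sections} gives $A$ and $B$.

For two objects, the operator $\alpha\colon f\mapsto t'f-ft$ is non-resonant. A bundle map is therefore a constant $f$ with $t'f=ft$. It is horizontal if and only if
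$$\alpha F(\xi,\alpha)(A'f-fA)+\partial_\xi F(\xi,\alpha)(B'f-fB)=0 .$$
By the lemma, this means $A'f=fA$ and $B'f=fB$.
\end{proof}

\section{Semistable extensions over the upper half-plane}\label{sec:lat}

\subsection{Lattices}
The fibration $\EE\setminus e\to\HH$ is topologically trivial. The fundamental group $G$ of $\EE\setminus e$ is free on two generators, whose commutator is a loop around $e$.

Let $V$ be a finite-dimensional representation of $G$. Near $e$, the corresponding flat connection is functorially isomorphic to $d+R_V\,d\xi/\xi$ on the trivial bundle with fibre $V$. Here $\exp(-2\pi iR_V)$ is the local monodromy, and the eigenvalues of $R_V$ have real part in $[0,1)$ \cite{De}. We put
$$\cO=\C\{\xi\},\qquad K=\cO[\xi^{-1}],\qquad M(V)=K\otimes V,\qquad\theta=\xi\partial_\xi+R_V .$$

A \emph{lattice} is a free $\cO$-submodule $\Lambda\subset M(V)$ of full rank. Taking a basis of $\Lambda$ as a frame along $e$, independent of $\tau$, we get an extension $\cE(\Lambda)$ of our bundle to $\EE$. In this frame the connection matrix has no $d\tau$ component. Its pole is at most simple if $\theta\Lambda\subset\Lambda$, and at most double if $\xi\theta\Lambda\subset\Lambda$.

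\begin{thm}\label{thm:lat}
One can attach to every representation $V$ of $G$ a lattice $\Lambda(V)$, stable under $\xi\theta$, so that:
\begin{enumerate}
\item every morphism $V\to V'$ maps $\Lambda(V)$ into $\Lambda(V')$, and the functor $V\mapsto\Lambda(V)$ is exact;
\item $\cE(\Lambda(V))$ is semistable of degree zero on $X_\tau$ for every $\tau\in\HH$;
\item $\Lambda(V)=\cO\otimes V$ if all composition factors of $V$ have rank one.
\end{enumerate}
\end{thm}

\subsubsection{Balanced lattices}
Let $\Lambda$ be a lattice in a subquotient of $(M(V),\theta)$. We define $\deg\Lambda$ as minus the real part of the residue of the trace of the connection matrix in a basis of $\Lambda$. The slope is the degree divided by the rank. The degree is additive in exact sequences, and $\deg\Lambda'-\deg\Lambda=\dim\Lambda'/\Lambda$ if $\Lambda\subset\Lambda'$. For a lattice in $M(V)$, the residue formula shows that it is the degree of $\cE(\Lambda)$ on each $X_\tau$.

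\begin{defi}
A lattice in $M(V)$ is \emph{balanced} if its intersection with every nonzero $\theta$-stable $K$-subspace has slope $<1$, and its image in every nonzero quotient of $(M(V),\theta)$ has slope $>-1$.
\end{defi}

The dual of a balanced lattice is balanced.

\subsubsection{Plan of the proof}
For irreducible $V$, we use cyclic vectors to construct a family of balanced lattices with a double pole. A transversality lemma shows that for each $\tau$ the general member is semistable. For all but countably many $\tau$, the unstable members have codimension at least two. Hence almost every member is semistable for all $\tau$. Finally, the balance condition lets us assemble the irreducible pieces, functorially, without raising the order of the pole.

\subsection{Cyclic lattices}
In this subsection and the next, $V$ is irreducible of rank $n$. The \emph{residue} of a $\theta$-stable lattice $E$ is the endomorphism $R$ of $E/\xi E$ induced by $\theta$.

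\begin{lemma}\label{lem:E}
There is a $\theta$-stable lattice $E$ with the following properties. Its residue has a cyclic vector. The real parts $\epsilon_0\le\dots\le\epsilon_{n-1}$ of the eigenvalues of the residue satisfy $\epsilon_{i+1}-\epsilon_i\le1$. If $n\ge3$, then $n$ does not divide $\deg E$.
\end{lemma}

\begin{proof}
For each eigenvalue $\lambda$ of $R_V$, multiply the bases of the Jordan blocks belonging to $\lambda$ by $1,\xi,\xi^2,\dots$, a largest block coming last. These blocks acquire the distinct eigenvalues $\lambda,\lambda+1,\dots$, which gives the first two properties.

Suppose that $n\ge3$ divides the degree. If $R_V$ has several eigenvalues, choose one with smallest real part and multiply all its blocks by $\xi$. If $R_V$ has one eigenvalue and is not scalar, the last block has a basis $e_1,\dots,e_b$ with $b\ge2$ and $\theta e_j=\lambda'e_j+e_{j-1}$ (where $e_0=0$); replace $e_b$ by $\xi e_b$. In both cases the first two properties persist, and the degree drops by a number strictly between $0$ and $n$.

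If $R_V=\lambda$ is scalar, then $n\lambda+n(n-1)/2\in n\Z$, so the local monodromy is $\pm1$. The generators of $G$ then commute or anticommute on $V$, which contradicts $n\ge3$.
\end{proof}

For $1\le p\le n$, consider the sequence $a_0,\dots,a_{n-1}$ given by
$$a_i=i\quad(i<p),\qquad a_i=i-1\quad(i\ge p).$$
Its sum is $n(n-1)/2-n+p$. After multiplying $E$ by a power of $\xi$, we can choose $p$ so that $\deg E=\sum a_i$. Call $v\in E$ \emph{cyclic} if its class $\bar v$ in $E/\xi E$ is cyclic for $R$. Then $v,\theta v,\dots,\theta^{n-1}v$ is a basis of $E$, and we put
$$\Lambda_v=\bigoplus_{i=0}^{n-1}\cO\,\xi^{a_i}\theta^iv .$$

\begin{lemma}\label{lem:bal}
The lattice $\Lambda_v$ has degree zero, is stable under $\xi\theta$, and is balanced.
\end{lemma}

\begin{proof}
The degree is clear. Stability follows from $a_{i+1}\le a_i+1$ and $\xi^{a_{n-1}}E\subset\Lambda_v$.

Let $\Lambda'=\bigoplus\cO\,\xi^i\theta^iv$ and let $\bar\epsilon$ be the mean of the $\epsilon_i$. The slope of $\Lambda'$ is $\mu=-\bar\epsilon-(n-1)/2$. Since $\epsilon_i-i$ is nonincreasing, the mean of any $r$ of the $\epsilon_i$ is at most $\bar\epsilon+(n-r)/2$.

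In a quotient of rank $r$, the image of $E$ has as basis the images of $v,\dots,\theta^{r-1}v$, and its residue is a quotient of $R$. So the image of $\Lambda'$ has slope at least
$$-\bar\epsilon-\frac{n-r}2-\frac{r-1}2=\mu .$$
By additivity, $\Lambda'$ meets each $\theta$-stable subspace in a lattice of slope at most $\mu$.

If $p=n$, then $\Lambda_v=\Lambda'$ and $\mu=0$. Otherwise $\Lambda'\subset\Lambda_v\subset\xi^{-1}\Lambda'$ and $\mu=(p-n)/n\in(-1,0)$. In both cases $\Lambda_v$ is balanced.
\end{proof}

\subsubsection{Transversality}
Let $N=a_{n-1}$ and $\varphi(k)=\sum_i(a_i-k)_+$. In this paragraph we assume $N\ge1$. We work in the finite-dimensional space $J=E/\xi^NE$, filtered by the $J_k=\xi^kJ$. The \emph{order} of a nonzero element is the largest $k$ such that it lies in $J_k$.

Let $\Omega\subset J$ be the Zariski open set of cyclic vectors. The lattice $\Lambda_v$ contains $\xi^NE$ and depends only on the class of $v$ in $\Omega$. We write $\bar\Lambda_v$ for its image in $J$. Let $\cP_k$ be the span of the operators $\xi^j\theta^i$ with $0\le i<n$ and $\max(a_i,k)\le j<N$. The map $P\mapsto Pv$ is an isomorphism from $\cP_k$ onto $\bar\Lambda_v\cap J_k$, and this space has codimension $\varphi(k)$ in $J_k$.

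The next lemma uses only that $E$ is $\theta$-stable with cyclic residue.

\begin{lemma}\label{lem:trans}
Let $W\subset J$ be any subspace. Let $Z\subset\Omega$ be an irreducible subvariety of codimension $\gamma$ such that $W\cap\bar\Lambda_v\ne0$ for all $v\in Z$. For general $v\in Z$, the least order $k$ of a nonzero element of $W\cap\bar\Lambda_v$ satisfies
$$\dim(W\cap J_k)\ge\varphi(k)+1-\gamma .$$
In particular, if $\dim(W\cap J_k)\le\varphi(k)$ for all $k\ge0$, then $W\cap\bar\Lambda_v=0$ for general $v\in\Omega$.
\end{lemma}

\begin{proof}
Take a smooth point $v$ of $Z$ near which all the spaces $W\cap\bar\Lambda_v\cap J_l$ have constant dimension on $Z$. Let $f=Pv$, with $P\in\cP_k$, be an element of $W$ of order $k$. Put
$$U=(W\cap J_k)+(\bar\Lambda_v\cap J_k).$$
Let $v_s$ be a curve in $Z$ through $v$ with tangent vector $u$. By constancy of dimension, $f$ extends to a holomorphic family $f_s=P_sv_s\in W\cap J_k$ with $P_s\in\cP_k$. Differentiating at $s=0$ gives $Pu=\dot f-\dot Pv\in U$. Thus $P$ maps a subspace of codimension $\gamma$ of $J$ into $U$.

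We claim that $PJ+(\bar\Lambda_v\cap J_k)=J_k$. It is enough to check this on each $J_{k+l}/J_{k+l+1}\simeq E/\xi E$. Let $r$ be the number of indices with $a_i\le k$. The part of $P$ of lowest order in $\xi$ is $\xi^kq(\theta)$, where $q$ is a nonzero polynomial of degree $<r$. So $P$ induces the map $q(R+l)$ from $J_l/J_{l+1}$ to $J_{k+l}/J_{k+l+1}$. By Euclidean division, its cokernel is spanned by $\bar v,R\bar v,\dots,R^{r-1}\bar v$. These are the classes of the elements $\xi^{k+l}\theta^iv$, $i<r$, of $\bar\Lambda_v$, which proves the claim.

Hence $U$ has codimension at most $\gamma$ in $J_k$. On the other hand, the two summands of $U$ both contain $f$, so its codimension is at least $\varphi(k)-\dim(W\cap J_k)+1$.
\end{proof}

\subsection{Irreducible representations}
Let $\cE=\cE(E)$ and let $\cE_\tau$ be its restriction to $X_\tau$. Denote by $\mu_1,\dots,\mu_n$ the Harder--Narasimhan slopes of $\cE_\tau$, each repeated according to the rank. For $k\in\Z$ put $h(k)=\sum_j(\mu_j-k)_+$.

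Bounding the gaps between slopes by means of the second fundamental form goes back to Bolibruch; see \cite[\S2]{EV}. The idea of improving the bound along an isomonodromic deformation is that of \cite{BHH,LL}.

\begin{lemma}\label{lem:slopes}
\leavevmode
\begin{enumerate}
\item For every $\tau$, consecutive slopes differ by at most $1$, and $h\le\varphi$.
\item For $\tau$ outside a countable set, consecutive slopes differ by at most $1/2$, and $h(k)<\varphi(k)$ for $0<k<N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\cH$ be a proper nonzero step of the filtration. Since $V$ is irreducible, the connection induces a nonzero linear map $\cH\to(\cE_\tau/\cH)(e)$. This bounds the gap at $\cH$ by $1$.

The function $h$ is convex with integer values. It vanishes for large $k$ and equals $\deg E-nk$ for very negative $k$. So $h(k)=\sum_i(b_i-k)_+$ for integers $b_0\le\dots\le b_{n-1}$ with sum $\deg E$. The multiplicity of $k$ among the $b_i$ is the second difference
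\begin{equation}\label{eq:second}
h(k-1)-2h(k)+h(k+1)=\sum_j(1-|\mu_j-k|)_+ .
\end{equation}
The values of the $b_i$ are thus the floors and ceilings of the slopes, whence $b_{i+1}-b_i\le1$.

It follows that the integers $d_i=b_i-a_i$ satisfy $d_j\le d_i+1$ for $i<j$. So no negative $d_i$ precedes a positive one. Their sum is zero, hence $\sum_{i\ge r}d_i\le0$ for all $r$. Therefore
$$h(k)=\max_{0\le r\le n}\sum_{i\ge r}(b_i-k)\le\max_{0\le r\le n}\sum_{i\ge r}(a_i-k)=\varphi(k).$$

(2) The relative Quot spaces of $\cE$ over $\HH$ have countably many irreducible components altogether. The step $\cH$ is the only subsheaf of $\cE_\tau$ with its rank and degree, so it is an isolated point in its fibre. For $\tau$ outside a countable set, it therefore lies on a reduced component which is a curve, \'etale over $\HH$ at that point. Then $\cH$ extends to a subbundle of $\cE$ near $X_\tau$.

The second fundamental form of this subbundle, restricted to $X_\tau$, is a linear map
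$$\cH\longrightarrow(\cE_\tau/\cH)\otimes\Omega^1_\EE(\log e)|_{X_\tau}.$$
It is nonzero, because it lifts the map used in (1). The last factor is an extension of $\cO_{X_\tau}(e)$ by $\cO_{X_\tau}$. Its class is the Kodaira--Spencer class of $\EE$, which is nonzero, so it is stable of slope $1/2$. This bounds the gap by $1/2$.

Suppose now that $h(k)=\varphi(k)$ with $0<k<N$. Then $\sum(\mu_j-k)_+=\varphi(k)$ and $\sum(k-\mu_j)_+=\sum(k-a_i)_+$ are both positive. So there are slopes on both sides of $k$, hence in $[k-\frac12,k)$ and in $(k,k+\frac12]$. They are not integers, so each is repeated at least twice. The right side of \eqref{eq:second} is then at least $2$. Equality would make $k-\frac12$ and $k+\frac12$ consecutive slopes, so it exceeds $2$.

The second difference of $\varphi$ at $k$ is the multiplicity of $k$ among the $a_i$, which is at most $2$. Thus the nonnegative function $\varphi-h$ has a negative second difference at one of its zeros, which is absurd.
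\end{proof}

\begin{prop}\label{prop:irr}
Every irreducible $V$ has a balanced lattice $\Lambda$, stable under $\xi\theta$, such that $\cE(\Lambda)$ is semistable of degree zero on $X_\tau$ for all $\tau\in\HH$.
\end{prop}

\begin{proof}
If $n$ divides $\deg E$, then $n\le2$ and $\Lambda_v=E$. This lattice works by lemmas \ref{lem:bal} and \ref{lem:slopes}(1), since an unstable bundle of rank two and degree zero has a gap of at least $2$.

Assume that $n$ does not divide $\deg E$. If $p=1$, then $n\ge3$, and passing to the duals of $V$ and $E$ replaces $p$ by $n-1$. The statement is invariant under duality, so we may assume $p\ge2$, that is, $a_1=1$. We show that $\Lambda_v$ works for almost every $v\in\Omega$. Let $Y_\tau\subset\Omega$ be the set of $v$ such that $\cE(\Lambda_v)$ is not semistable on $X_\tau$.

\smallskip\noindent\emph{Step 1: $Y_\tau\ne\Omega$ for every $\tau$.}
Call $L\in\Pic^0(X_\tau)$ \emph{ordinary} if $h^0(\cE_\tau(-ke)\otimes L)=h(k)$ for all $k$. All but finitely many $L$ are ordinary. We have $h(N)=0$, and $h(0)=\varphi(0)$ because $\deg E\le h(0)\le\varphi(0)=\deg E$.

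For ordinary $L$, trivialised near $e$, the space $H^0(\cE_\tau\otimes L)$ therefore embeds in $J$. Its image $W_L$ satisfies $\dim(W_L\cap J_k)=h(k)$, and its dimension is complementary to that of $\bar\Lambda_v$. Moreover
$$H^0(X_\tau,\cE(\Lambda_v)\otimes L)=W_L\cap\bar\Lambda_v .$$
Let $Z_L\subset\Omega$ be the locus where this space is nonzero. It is the zero set of a determinant, and $Z_L\neq\Omega$ by lemmas \ref{lem:trans} and \ref{lem:slopes}(1). Finally, $Y_\tau$ is the intersection of the $Z_L$ over all ordinary $L$.

\smallskip
In the next two steps, $\tau$ lies outside the countable set of lemma \ref{lem:slopes}(2).

\smallskip\noindent\emph{Step 2: each $Z_L$ is irreducible or empty.}
Apply lemma \ref{lem:trans} with $\gamma=1$ to a component of $Z_L$. We get $h(k)\ge\varphi(k)$ with $0\le k<N$, hence $k=0$. So a general point $v$ of the component satisfies $Pv\in W_L$ for some $P\in\cP_0\setminus\cP_1$. As $a_1=1$, such a $P$ is a nonzero constant plus an operator raising the order. It is thus invertible on $J$. The set
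$$\Omega\cap\{P^{-1}f:\ P\in\cP_0\setminus\cP_1,\ f\in W_L\}$$
is the image of an irreducible variety. It lies in $Z_L$ and contains a general point of every component, which proves the assertion.

\smallskip\noindent\emph{Step 3: the $Z_L$ are not all equal.}
Choose a basis of $E$. This grades $J$ by powers of $\xi$, and $\theta=\xi\partial_\xi+R(\xi)$. Let $\gr W_L\subset J$ be the space of initial terms of $W_L$. Its part of degree $k$ is the image of $H^0(\cE_\tau(-ke)\otimes L)$ in the fibre at $e$. The map $L\mapsto\gr W_L$ is algebraic. So it extends to a morphism $w$ from $\Pic^0$ to the Grassmannian of $J$, all of whose values are graded subspaces with the same graded dimensions.

The morphism $w$ is not constant. Indeed, the gaps are at most $1/2$ and $n\nmid\deg E$, so some slope lies in an interval $(k,k+1)$, with $0\le k<N$. Then $\cE_\tau(-ke)$ has a semistable summand $\cH$ of slope in $(0,1)$. The image of $H^0(\cH\otimes L)$ in $\cH_e$ is a proper subspace. If it were independent of $L$, a proper subsheaf $\cH'\subset\cH$ would satisfy $h^0(\cH'\otimes L)=\deg\cH$ for all ordinary $L$. The part of $\cH'$ with positive slopes would then have degree $\deg\cH$. This is impossible for a proper subsheaf of a semistable bundle of positive slope.

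For small $c\in\C$, let $\bar\Lambda_v^c$ be defined as $\bar\Lambda_v$ was, with $\theta$ replaced by $\xi\partial_\xi+R(c\xi)$. We apply lemma \ref{lem:trans} to $\xi\partial_\xi+R(0)$. It allows us to choose $v$ such that $\bar\Lambda^0_v$ is transverse to $w(L)$ for one ordinary $L$ and for all the non-ordinary ones. The subspaces which are not transverse to $\bar\Lambda_v^0$ form a hyperplane section of the Grassmannian. It meets the complete curve $w(\Pic^0)$, say at $w(L_1)$, and $L_1$ is necessarily ordinary.

Trivialise $L$ near $e$, holomorphically for $L$ near $L_1$. For $c\ne0$, let $\rho_c$ be the automorphism $f(\xi)\mapsto f(c\xi)$ of $J$. The dimensions of the $W_L\cap J_k$ are constant, so $\rho_cW_L$ extends holomorphically in $(c,L)$ to $c=0$, with value $\gr W_L$.

Let $\Delta(c,L)$ be a determinant whose vanishing expresses that this space is not transverse to $\bar\Lambda_v^c$. The function $\Delta(0,\cdot)$ has an isolated zero at $L_1$. By Hurwitz's theorem, for small $c\neq0$ the function $\Delta(c,\cdot)$ has a zero near $L_1$ without vanishing identically. Now $\bar\Lambda_v^c=\rho_c\bar\Lambda_{v'}$ with $v'=\rho_c^{-1}v$. So $v'$ lies in some $Z_L$ but not in all of them.

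\smallskip\noindent\emph{Step 4: conclusion.}
If $Y_\tau$ contained a hypersurface, step 2 would force every $Z_L$ to equal it, against step 3. So $Y_\tau$ has codimension at least two for all but countably many $\tau$.

The set $Y=\{(\tau,v):v\in Y_\tau\}$ is analytic in $\HH\times\Omega$. Indeed, it is the intersection over $\lambda\in\C$ of the loci $H^0(X_\tau,\cE(\Lambda_v)\otimes\cG(\lambda))\ne0$, which are analytic by semicontinuity. A component of $Y$ lying over a single $\tau$ has dimension $<\dim\Omega$ by step 1. So has any other component, by what precedes. Thus the projection of $Y$ to $\Omega$ has measure zero, and any $v$ outside it will do.
\end{proof}

\subsection{Proof of theorem \ref{thm:lat}}
Let the $V_j$ represent the isomorphism classes of irreducible representations of $G$. Choose lattices $\Lambda_j$ as in proposition \ref{prop:irr}. In rank one the local monodromy is trivial, and necessarily $\Lambda_j=\cO\otimes V_j$. Put
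$$H_{ij}=\Hom_K(M(V_j),M(V_i)),\qquad H^0_{ij}=\Hom_\cO(\Lambda_j,\Lambda_i).$$
The operator $\theta$ acts on $H_{ij}$ by commutator.

\begin{lemma}\label{lem:ext}
We have $H_{ij}=\theta H_{ij}+\xi^{-1}H^0_{ij}$.
\end{lemma}

\begin{proof}
A linear form on $H_{ij}/\xi^{-1}H^0_{ij}$ sends $u$ to the constant term of $\tr(\phi u)$, for a formal map $\phi\colon\Lambda_i\to\xi^2\Lambda_j$. If the form vanishes on $\theta H_{ij}$, then $\phi$ is horizontal. It is then a Laurent polynomial in the frames $V_i,V_j$, and in particular it converges.

Suppose $\phi\ne0$ and let $I=\phi(M(V_i))$. By the balance conditions, $\phi(\Lambda_i)$ has slope $>-1$, whereas the larger lattice $\xi^2(\Lambda_j\cap I)$ has slope $<-1$. This is absurd.
\end{proof}

We can therefore choose $\C$-linear maps $\sigma_{ij}\colon H_{ij}\to H_{ij}$, vanishing on $\xi^{-1}H^0_{ij}$, such that $u+\theta\sigma_{ij}(u)\in\xi^{-1}H_{ij}^0$ for all $u$.

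\subsubsection{A natural splitting}
The proalgebraic completion of $G$ is the semidirect product of its prounipotent radical and a proreductive subgroup \cite{HM}. Restriction to this subgroup gives a decomposition of vector spaces
$$V=\bigoplus_jU_j(V)\otimes V_j ,$$
natural in $V$, where the $U_j$ are exact functors. It is $G$-equivariant when $V$ is semisimple. On $M(V)$ we put
$$\Lambda^0=\bigoplus_jU_j(V)\otimes\Lambda_j,\qquad\theta^0=\bigoplus_j1\otimes\theta .$$
Then $\theta=\theta^0+\beta_0$, where $\beta_0$ is $K$-linear. The maps $1\otimes\sigma_{ij}$ define an operator $\sigma$ on
$$\End_KM(V)=\bigoplus_{i,j}\Hom(U_j(V),U_i(V))\otimes H_{ij}.$$

\subsubsection{Successive gauge transformations}
Define recursively
$$g_k=1+\sigma(\beta_k),\qquad\theta^0+\beta_{k+1}=g_k^{-1}(\theta^0+\beta_k)g_k .$$
To analyse this recursion, fix a composition series of $V$. Let $\mathfrak n_k$ be the space of $K$-linear endomorphisms lowering it by at least $k$ steps. The terms of the series are compatible with the decomposition, so $\mathfrak n_k$ is a sum of spaces $T_{ij}\otimes H_{ij}$ with $T_{ij}\subset\Hom(U_j(V),U_i(V))$. It is therefore stable under $\sigma$ and $[\theta^0,\cdot]$.

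We claim that $\beta_k\in\mathfrak n_1$ and $\beta_k\in\xi^{-1}\End\Lambda^0+\mathfrak n_{k+1}$. This holds for $k=0$. If it holds for $k$, write $\beta_k=\ell+u$ with $\ell\in\xi^{-1}\End\Lambda^0$ and $u\in\mathfrak n_{k+1}$. Then $g_k=1+\sigma(u)$ is unipotent, $\beta_{k+1}\in\mathfrak n_1$, and
$$\beta_{k+1}\equiv\ell+u+[\theta^0,\sigma(u)]\pmod{\mathfrak n_{k+2}}.$$
The right side lies in $\xi^{-1}\End\Lambda^0$, which proves the claim.

For large $k$ we thus have $\beta_k\in\xi^{-1}\End\Lambda^0$ and $g_k=1$. Then $\Lambda^0$ is stable under $\xi(\theta^0+\beta_k)$, so that
$$\Lambda(V)=g_0g_1g_2\cdots\Lambda^0$$
is stable under $\xi\theta$.

\subsubsection{Functoriality}
A morphism $V\to V'$ has the form $\bigoplus f_j\otimes1$. It intertwines the operators $\theta$ and $\theta^0$. If it intertwines the $\beta_k$, it intertwines the $\sigma(\beta_k)$, because $\sigma$ acts only on the factors $H_{ij}$. By induction it intertwines all the $g_k$.

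Hence $V\mapsto\Lambda(V)$ is a functor, isomorphic to the exact functor $V\mapsto\Lambda^0$. This proves (1). We have $\Lambda(V_j)=\Lambda_j$, so $\cE(\Lambda(V))$ is an iterated extension of bundles $\cE(\Lambda_j)$, which proves (2). If all factors have rank one, then $\Lambda^0=\cO\otimes V$ and $\beta_0=R_V$. All the $g_k$ are then trivial, which proves (3).\qed

\section{A universal flat connection with a double pole}\label{sec:univ}

From now on, $X\to S$ is a family with a \emph{uniformisation}, that is, a holomorphic map $\tau\colon S\to\HH$ and an identification $X=\tau^*\EE$.

\subsection{Functional calculus}
We extend a notation of \cite[\S3.1]{LR}. Let $f(x,y)$ be holomorphic near the square of the spectrum of $\ad_t$. We write $f(x,y)\db{C,C'}$ for the image of $f(\ad_t\otimes1,1\otimes\ad_t)(C\otimes C')$ under the bracket. Thus $x^iy^j\db{C,C'}=[\ad_t^iC,\ad_t^jC']$.

Applying $\ad_t$ amounts to multiplying $f$ by $x+y$. If $C=C'$, only the antisymmetric part of $f$ matters. For a power series $g$ and small $t$, the derivative of $g(\ad_t)C$ with respect to $t$ in a direction $\dot t$ is (loc.\ cit.)
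\begin{equation}\label{eq:der}
\frac{g(x+y)-g(y)}{x}\,\db{\dot t,C}.
\end{equation}

\subsection{The formula for the connection}
Let $t,A,B$ be operators such that $\alpha=\ad_t$ is non-resonant. We put
\begin{align*}
\omega&=\alpha F(\xi,\alpha)A+\partial_\xi F(\xi,\alpha)B,\\
\eta&=\bigl(\alpha\,\partial_\alpha F(\xi,\alpha)+\alpha^{-1}\bigr)A+\partial_\xi\partial_\alpha F(\xi,\alpha)B .
\end{align*}
All four coefficients are holomorphic at $\alpha=0$. Near $\xi=0$ we have
$$\omega=-B\xi^{-2}+[t,A]\xi^{-1}+O(1),\qquad\eta=\eta_0+\eta_1\xi+O(\xi^2),$$
where
$$\eta_0=(\alpha F_0'(\alpha)+\alpha^{-1})A+F_1'(\alpha)B,\qquad\eta_1=\alpha F_1'(\alpha)A+2F_2'(\alpha)B .$$
Finally, let
\begin{align*}
\psi={}&-\frac{xy}{2}\,\frac{\wp_0(x)-\wp_0(y)}{x+y}\,\db{A,A}\\
&-x\,\frac{F_1'(x)+F_1'(y)}{x+y}\,\db{A,B}-\frac{F_2'(x)-F_2'(y)}{x+y}\,\db{B,B}.
\end{align*}
By parity, the three fractions have no pole along $x+y=0$. Multiplying them by $x+y$, and using antisymmetry in the first and third terms, we find
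\begin{equation}\label{eq:psi}
[t,\psi]=[\eta_0,[t,A]]-[\eta_1,B].
\end{equation}

\begin{defi}
Let $\cV$ be a vector bundle on $S$. A \emph{chart} on an open set $U$ consists of a flat connection $D$ and endomorphisms $t,A,B$ of $\cV|_U$, with $\ad_t$ everywhere non-resonant, such that
\begin{equation}\label{eq:ode}
Dt=-A\,\frac{d\tau}{2\pi i},\qquad DA=\psi\,\frac{d\tau}{2\pi i},\qquad DB=[\eta_0,B]\,\frac{d\tau}{2\pi i}.
\end{equation}
\end{defi}

\begin{prop}\label{prop:flat}
For every chart, the formula
\begin{equation}\label{eq:nabla}
\nabla=D-\omega\,d\xi-\eta\,\frac{d\tau}{2\pi i}
\end{equation}
defines a flat meromorphic connection on the bundle $\cG(t)$ over $X_U$.
\end{prop}

For $B=0$, formulas \eqref{eq:ode} and \eqref{eq:nabla} are those of \cite{LR}.

\begin{proof}
\emph{Descent.} Invariance under $\xi\mapsto\xi+1$ is clear. Let $m=e^{-2\pi it}$. By \eqref{eq:F}, we have $\omega(\xi+\tau)=m\omega(\xi)m^{-1}$ and
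$$\eta(\xi+\tau)+2\pi i\,\omega(\xi+\tau)=m\eta(\xi)m^{-1}+\frac{1-e^{-2\pi i\alpha}}{\alpha}A .$$
By the first equation of \eqref{eq:ode}, the last term multiplied by $d\tau/2\pi i$ is $(Dm)m^{-1}$. This is the required behaviour under $\xi\mapsto\xi+\tau$.

\emph{Flatness.} Since $D$ is flat and the right sides of \eqref{eq:ode} are multiples of $d\tau$, the curvature is $\kappa\,d\xi\wedge d\tau/2\pi i$, with
$$\kappa=\dot\omega-\partial_\xi\eta+[\omega,\eta].$$
Here the dot is the derivation given by $\dot\tau=2\pi i$, $\dot t=-A$, $\dot A=\psi$ and $\dot B=[\eta_0,B]$. We show that $\kappa$ vanishes as a function of $\xi,\tau$ and arbitrary matrices $t,A,B$.

The coefficient of $\xi^{-2}$ in $\kappa$ is $-\dot B+[\eta_0,B]=0$. That of $\xi^{-1}$ vanishes by \eqref{eq:psi}. Every value of $(\tau,t,A,B)$ is attained by a local solution of \eqref{eq:ode} on $\HH$, with $D=d$. By the descent property, $\kappa$ is therefore a holomorphic section of $\cG(\ad_t)$ on $X_\tau$. Lemma \ref{lem:sections} gives $[t,\kappa]=0$.

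The terms of $\kappa$ which are linear in $(A,B)$ cancel by the heat equation in \eqref{eq:F}. For small $t$, formula \eqref{eq:der} then shows that
$$\kappa=\kappa_1(x,y)\db{A,A}+\kappa_2(x,y)\db{A,B}+\kappa_3(x,y)\db{B,B}.$$
The $\kappa_j$ are convergent series which do not depend on the size of the matrices, and we may take $\kappa_1,\kappa_3$ antisymmetric.

Take $t=\operatorname{diag}(x+y,y,0)$ for small numbers $x,y$ with $x+y\neq0$, and denote the matrix units by $e_{ij}$. For $(A,B)$ equal to
$$(e_{12}+e_{23},0),\qquad(e_{12},e_{23}),\qquad(0,e_{12}+e_{23}),$$
we find that $\kappa$ is $2\kappa_1e_{13}$, $\kappa_2e_{13}$ and $2\kappa_3e_{13}$ respectively. As $e_{13}$ does not commute with $t$, all the $\kappa_j$ vanish.

So $\kappa=0$ for small $t$ of any size. The matrices with $\ad_t$ non-resonant form the complement of an analytic hypersurface, which is connected, and we conclude by analytic continuation.
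\end{proof}

\section{Equivalence for the relative case}\label{sec:rel}

\subsection{Generalities}
We denote by $\Conn(X\setminus e)$ the category of \emph{all} vector bundles with flat connection on $X\setminus e$.

We denote by $\Conn^{ss}(X/S;2e)$ the category of vector bundles on $X$ which are semistable of degree zero on every fibre, with a flat connection $\nabla$ on $X\setminus e$ subject to the following condition. The operators $\xi^2\nabla_{\partial_\xi}$ and $\nabla_\partial$ are holomorphic along $e$, for every local vector field $\partial$ on $S$ lifted at constant $\xi$. Logarithmic connections satisfy this condition, and so does \eqref{eq:nabla}.

\subsubsection{Shifting by periods}
Let $\bm,\bn$ be diagonalisable endomorphisms with integer eigenvalues, commuting with each other and with $t$. Multiplication by $\exp(-2\pi i\xi\bn)$ is an isomorphism from $\cG(t)$ to $\cG(t+\bm+\tau\bn)$, equal to the identity along $e$. We call two charts \emph{compatible} if, locally, $t'=t+\bm+\tau\bn$ and this isomorphism carries $\nabla$ to $\nabla'$.

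\begin{defi}
A \emph{module} on $S$ is a vector bundle with a maximal atlas of compatible charts. A morphism is a bundle map which, locally and in suitable charts, commutes with $D,t,A,B$. We denote this category by $\Mod(S)$.
\end{defi}

Gluing the connections \eqref{eq:nabla}, we get a functor $\cF_S\colon\Mod(S)\to\Conn^{ss}(X/S;2e)$.

\subsection{The main statement}

\begin{thm}\label{thm:main}
Let $X\to S$ be a smooth family of elliptic curves with a uniformisation.
\begin{enumerate}
\item The functor $\cF_S$ is an equivalence of categories. The modules with $B=0$ correspond to the logarithmic connections.
\item There is an exact and fully faithful functor
$$\cN_S\colon\Conn(X\setminus e)\longrightarrow\Mod(S),$$
commuting with base change, such that the restriction of $\cF_S\cN_S$ to $X\setminus e$ is isomorphic to the identity. Formula \eqref{eq:nabla} thus gives an equivalence between a full subcategory of $\Mod(S)$ and the category of all flat connections on $X\setminus e$.
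\item The image under $\cN_S$ of a relatively nilpotent connection has a global chart in which $B=0$ and $t,A$ are simultaneously nilpotent. This is the module attached to it in \cite{LR}.
\end{enumerate}
\end{thm}

In particular, every pair of invertible matrices is the monodromy of a connection \eqref{eq:fw}, on every elliptic curve.

\subsection{Proof of theorem \ref{thm:main}}
Fix $s\in S$ and a set of representatives $\Pi\ni0$ modulo $\Gamma_{\tau(s)}$.

\subsubsection{Existence of charts}
Let $(\cE,\nabla)$ be in $\Conn^{ss}(X/S;2e)$. By proposition \ref{prop:fw}, its restriction to $X_s$ is given by operators $t,A,B$, the spectrum of $t$ lying in $\Pi$. Solve \eqref{eq:ode} near $\tau(s)\in\HH$ with these initial values and $D=d$. Pull the solution back to a small ball $U$ around $s$.

By proposition \ref{prop:flat}, this gives a second flat connection on $X_U$, with an isomorphism $f$ to the first one over $X_s$. It extends to a horizontal isomorphism over $X_U\setminus e$. In holomorphic frames near $e$, the matrices of $f$ and $f^{-1}$ satisfy linear differential equations in the directions of $U$. The coefficients, and the initial values at $s$, are holomorphic at $\xi=0$. So $f$ is an isomorphism over $X_U$, and we obtain a chart on $e^*\cE$.

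\subsubsection{Morphisms and changes of charts}
Consider two charts near $s$ and a bundle map $f\colon\cG(t)\to\cG(t')$. Suppose first that both spectra at $s$ lie in $\Pi$. As in proposition \ref{prop:fw}, the map $f$ is independent of $\xi$ and intertwines $t$ and $t'$. It is horizontal along the fibres exactly when it intertwines $A,A'$ and $B,B'$. It then intertwines $\eta$ and $\eta'$, and full horizontality means that it intertwines $D$ and $D'$.

Now let the spectra be arbitrary, and let $f$ be a horizontal isomorphism equal to the identity along $e$. Using the spectral projectors attached to the eigenvalues at $s$, shift $t$ and $t'$ to operators $t_1,t_1'$ whose spectra at $s$ lie in $\Pi$. By lemma \ref{lem:sections}, the induced map $\cG(t_1)\to\cG(t'_1)$ is independent of $\xi$. So it is the identity, and $t_1=t_1'$. By non-resonance, $t$, $t_1$ and $t'$ have the same spectral projectors. Hence $f$ is itself a shift.

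Two charts are therefore compatible exactly when their connections are isomorphic by a map which is the identity along $e$, and such a map is unique. Thus $\cE\mapsto e^*\cE$ is a quasi-inverse of $\cF_S$. The coefficient of $\xi^{-2}$ in $\omega$ is $-B$, which completes the proof of (1).

\subsubsection{The functor $\cN_S$}
Since $\EE\setminus e\to\HH$ is topologically trivial, $\pi_1(X\setminus e)=G\times\pi_1(S)$. A flat connection on $X\setminus e$ is thus a representation $V$ of $G$ with a commuting action of $\pi_1(S)$.

By theorem \ref{thm:lat}(1), the group $\pi_1(S)$ acts on $\cE(\Lambda(V))$. The pull-back of this bundle to the family over the universal covering of $S$ therefore descends to $X$. By theorem \ref{thm:lat}(2), we get an object of $\Conn^{ss}(X/S;2e)$ extending the given connection. This construction is functorial, exact, and commutes with base change. We define $\cN_S$ by composing it with $e^*$.

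The functor $\cF_S$ followed by restriction to $X\setminus e$ is faithful, and it is a left inverse of $\cN_S$. So $\cN_S$ is fully faithful, which proves (2).

\subsubsection{The nilpotent case}
For a relatively nilpotent connection, $V$ is a unipotent representation of $G$. By theorem \ref{thm:lat}(3), the extension is logarithmic and is an iterated extension of pull-backs from $S$. In the charts constructed above, we thus have $B=0$, and there is a filtration on whose graded pieces $t=A=0$. Two compatible charts with nilpotent $t$ coincide, so these charts glue. This proves (3).\qed

\subsection{Optimality}

\begin{prop}
Consider the family $\EE\to\HH$.
\begin{enumerate}
\item Some flat connection on $\EE\setminus e$ does not come from a module with $B=0$, even after restriction to any single fibre.
\item No extension of this connection lies in $\Conn^{ss}(\EE/\HH;2e)$ for both uniformisations $\tau$ and $-1/\tau$.
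\item For no functor $\cN$ as in theorem \ref{thm:main}(2) is $\cF_\HH\cN$ compatible with tensor products.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is due to Esnault and Hertling. They give a reducible representation of $G$ of rank four whose local monodromy is a single Jordan block with eigenvalue $-1$ \cite[(2.5)]{EH}. Every semistable logarithmic extension of such a representation has slope in $\frac12+\Z$ \cite[theorem 1.1]{EH}.

For (2), the coordinate attached to $-1/\tau$ is $\xi/\tau$. The lifts of $\partial_\tau$ at constant $\xi$ and at constant $\xi/\tau$ differ by $\tau^{-1}\xi\partial_\xi$. An extension stable under both is logarithmic, against (1).

For (3), choose a finite nonabelian quotient $Q$ of $G$. An exact tensor functor extending the local systems attached to representations of $Q$ would define a $Q$-torsor on $X_\tau$, extending the given one on $X_\tau\setminus e$. This is impossible, since $\pi_1(X_\tau)$ is abelian.
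\end{proof}

\subsubsection{General bases}
An arbitrary smooth family $X\to S$ acquires a uniformisation on the Galois covering $\tilde S\to S$ which trivialises the homology of the fibres. Flat connections on $X\setminus e$ are then equivalent to objects of the image of $\cN_{\tilde S}$, equipped with a descent datum on the associated connection outside $e$.

All our extensions have regular singularities, so this datum is meromorphic along $e$ \cite{De}. In the relatively nilpotent case it is holomorphic, by uniqueness of the extension with nilpotent residue, which is why the modules of \cite{LR} descend to $S$. Part (2) of the proposition shows that this independence of the uniformisation does not extend to arbitrary monodromy.

\end{document}
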